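\documentclass[10pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Onc}{\mathcal O_{\mathtt{nc}}}
\newcommand{\ot}{\otimes}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
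\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\uaut}{\underline{aut}}

\title{A Borel--Weil--Bott theorem for non-commutative $\mathcal O(\mathrm{GL}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raedschelders and Van den Bergh showed that induction from the Borel quotient of Manin's Hopf algebra $\Onc(\GL_2)$ produces direct sums of costandard comodules, and they asked for analogues of the theorems of Kempf and Bott. For every $n$ and in every characteristic we construct a pointed quotient coalgebra of $\Onc(\GL_n)$ whose weights form a free group of rank $n$. Induction from it yields the individual costandard comodules, Kempf vanishing holds, and the derived induction of an arbitrary weight is computed by an explicit finite complex. Its cohomology lies in at most one degree for all weights precisely when $n=2$, and in that case we give a closed formula. For the original Borel quotient, Kempf vanishing fails when $n=2$ and the direct sum formula fails when $n\ge3$.
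\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic and let $A=k[x_1,\dots,x_n]$, $n\ge2$. Among the Hopf algebras coacting on the graded algebra $A$ there is a universal one, due to Manin \cite{Manin}. We denote it by $\cO=\Onc(\GL_n)=\uaut(A)$ and write its coaction on $V=A_1$ as $x_i\mapsto\sum_jm_{ij}\ot x_j$.

Raedschelders and Van den Bergh proved that $\cO$ is a quasi-hereditary coalgebra \cite{RV1,RV2}. Its costandard comodules $\nabla(\lambda)$ are indexed by the monoid $\Lambda=\langle r_1,\dots,r_{n-1},r_n^{\pm1}\rangle$, in which $r_a$ stands for $R_a=\wedge^aV$. For $n=2$ they also proved a Borel--Weil theorem. Let $\Onc(B)$ be the quotient of $\cO$ by the two-sided ideal generated by the $m_{ij}$ with $i>j$. Then \cite[Theorem 1.2]{RV1} states that
\begin{equation}\label{eq:RV}
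\Ind_B(k_t)=\bigoplus_{\wt(\lambda)=t}\nabla(\lambda),
\end{equation}
where $t$ is a character of the diagonal torus and $\wt$ is abelianization. They asked whether Kempf's vanishing theorem and Bott's theorem have counterparts in this setting.

Our aim is to extend their theorem to all $n$ and to answer this question. The first observation is that $\Onc(B)$ is too small for either purpose.

\begin{proposition}[\S\ref{sec:hopf}]\label{prop:hopf}
If $n=2$ then $R^1\Ind_B(k_t)$ is infinite dimensional for every dominant $t$. If $n\ge3$ then \eqref{eq:RV} fails for some $t$.
\end{proposition}

The remedy is to divide by a left ideal. Let $F$ be the free group on $t_1,\dots,t_n$, and embed $\Lambda$ in $F$ by
\[
r_a=t_at_{a-1}\cdots t_1 .
\]
We call the elements of $F$ \emph{weights} and those of $\Lambda$ \emph{dominant}, and we put $\delta=r_n$. The \emph{Borel coalgebra} $C$ is the left $\cO$-module with generators $e_g$, $g\in F$, and relations
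\begin{equation}\label{eq:C}
m_{ij}e_g=0\quad(i>j),\qquad m_{ii}e_g=e_{t_ig}.
\end{equation}
It is a quotient coalgebra of $\cO$ via $h\mapsto he_1$, and it surjects onto $\Onc(B)$. The $e_g$ are grouplike, so they define one-dimensional comodules $k_g$. Write $\ind$ for induction from $C$ to $\cO$. Our main results are as follows.

\begin{theorem}[Propositions \ref{prop:dom}, \ref{prop:nondom}, Theorem \ref{th:main}]\label{th:A}
The coalgebra $C$ is pointed, and $g\mapsto e_g$ is a bijection from $F$ to its set of grouplike elements. One has
\[
\ind(k_g)\cong\begin{cases}\nabla(g)&\text{if }g\in\Lambda,\\0&\text{otherwise,}\end{cases}
\]
and $R^i\ind(k_\lambda)=0$ for all $\lambda\in\Lambda$ and $i>0$.
\end{theorem}

Thus for $n=2$ every summand in \eqref{eq:RV} is an induced comodule in its own right. For all $n$, Frobenius reciprocity shows that a simple $\cO$-comodule has a unique one-dimensional quotient over $C$, and is determined by the weight of that quotient.

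\begin{theorem}[Theorem \ref{th:main}, \S\ref{sec:explicit}]\label{th:B}
For $g\in F$ let $P(g)$ be the bounded complex of finite dimensional comodules obtained from the reduced word of $g$ by the recursion in \S\ref{sec:free}.
\begin{enumerate}
\item $R^i\ind(k_g)\cong H^i(P(g))$ for all $i$.
\item Let $n=2$, $d=t_1$, $R=R_2$, and let $g=\delta^{z_0}d^{y_1}\delta^{z_1}\cdots d^{y_m}\delta^{z_m}$ be in reduced form. If some $y_s$ is $-1$, then all $R^i\ind(k_g)$ vanish. Otherwise $R^i\ind(k_g)$ is non-zero only for $i=\#\{s\mid y_s<0\}$, where it is
\[
R^{z_0}\ot W_{y_1}\ot R^{z_1}\ot\cdots\ot W_{y_m}\ot R^{z_m}.
\]
Here $W_y=S^yV$ for $y\ge0$ and $W_y={}^*(S^{-y-2}V)\ot R^{-1}$ for $y\le-2$.
\item If $n\ge3$ and $g=t_1^{n-1}t_2t_1^{-n}$, then $R^1\ind(k_g)=k$ and $R^{n-1}\ind(k_g)=S^nV\ot R_n^{-1}$.
\end{enumerate}
\end{theorem}

So concentration in a single degree holds for $n=2$, in every characteristic, and fails for all larger $n$. For $n\ge3$ and a general non-dominant weight our answer is the complex $P(g)$; we do not have a closed formula for its separate cohomology groups.

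The proof does not use a basis of $\cO$ or $C$. We consider families, indexed by $F$, of equivariant $A$-modules which imitate the coordinate rings of a complete flag in $\mathbb P^{n-1}$. Since the Cayley graph of $F$ is a tree, the free such family can be computed one letter at a time. A formal argument then identifies it with derived induction.

We close with some comments on related work. Induction from quotients by one-sided ideals (``coisotropic quantum subgroups'') is a known construction, see Ciccoli \cite{Ciccoli}. Bichon and Riche \cite{BR}, building on Parshall and Wang \cite{PW}, proved a Borel--Weil theorem with a free weight group for certain universal cosovereign Hopf algebras. They use Hopf quotients and a dense big cell, which is not available here, as noted in \cite{RV1}. Viewing graded modules as linear subspaces is an idea of Artin, Tate and Van den Bergh \cite{ATV}, and Ohn \cite{Ohn} applied it to flag varieties of quantum groups. To our knowledge, induction for $\cO$ has so far been studied only in \cite{RV1}.

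\section{Preliminaries}

\subsection{Comodules}
Comodules are left comodules, and a representation is a finite dimensional comodule. Linear duals are written $(-)^\vee$. As in \cite{RV1}, the two duals of a representation $X$ of $\cO$ have evaluation maps $X^*\ot X\to k$ and $X\ot{}^*X\to k$. Unless stated otherwise, morphisms and isomorphisms of complexes are taken in the derived category. The fibre of a morphism is its cone shifted by $[-1]$.

\begin{lemma}\label{lem:colim}
Let $Y$ be a bounded below complex of comodules over a coalgebra $Q$, and let $Q_\alpha$ run through the finite dimensional subcoalgebras of $Q$. Then
\[
\varinjlim\Hom(Q_\alpha^\vee,Y[i])=H^i(Y).
\]
The comodule $H^i(Y)$ is determined by the functor $\Hom(-,Y[i])$ on representations.
\end{lemma}
\begin{proof}
For a comodule $Z$, the space $\Hom(Q_\alpha^\vee,Z)$ is the largest subcomodule of $Z$ defined over $Q_\alpha$. The action of $Q^\vee$ on it is induced by the endomorphisms of $Q_\alpha^\vee$. Apply this to an injective resolution of $Y$.
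\end{proof}

\subsection{Costandard comodules}
We view $R_a=\wedge^aV$ as a subcomodule of $V^{\ot a}$, with $R_a=0$ unless $0\le a\le n$. For a reduced word $\lambda\in\Lambda$ in the $r_a$, let $M(\lambda)$ be the corresponding tensor product of the $R_a$ and $R_n^{-1}$.

\begin{theorem}[{\cite[\S\S1.2, 1.3]{RV2}}]\label{th:RV}
The antipode $S$ of $\cO$ is bijective. The coalgebra $\cO$ is quasi-hereditary for an ordering of $\Lambda$ in which each element has finitely many predecessors. The $M(\lambda)$ are tilting and the $\nabla(\lambda)^*$ are standard. The comodule $\nabla(\lambda)$ is the quotient of $M(\lambda)$ by the sum of the subcomodules obtained by replacing two adjacent factors $R_a\ot R_b$, $0<a,b<n$, by $R_{a+b}$. The non-zero subcomodules of this kind have the form $M(\mu)$ with $\mu<\lambda$.
\end{theorem}

The description of $\nabla(\lambda)$ is \cite[(1.3)]{RV2} combined with the triangular decomposition stated there. It follows that the socle $L(\lambda)$ of $\nabla(\lambda)$ occurs once in $M(\lambda)$, and that the other composition factors are smaller. Hence the $M(\lambda)$ generate the bounded derived category of representations as a triangulated category.

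\subsection{Equivariant modules}
Let $\cA$ be the category of $\mathbb N$-graded left $A$-modules in the category of $\cO$-comodules. We write $M\sh s_m=M_{m+s}$ for the shift of the internal grading. Objects of $\cA$ can be tensored on the right with comodules $X$. Adjoint pairs of exact functors give, for $m\ge0$,
\begin{equation}\label{eq:adj}
\begin{gathered}
\Hom(A\sh{-m}\ot X,M)=\Hom(X,M_m),\qquad \Hom(M,k\ot X)=\Hom(M_0,X),\\
\Hom(M'\sh{-m},M)=\Hom(M',M_{\ge m}\sh m),
\end{gathered}
\end{equation}
where $k=A/A_{\ge1}$. A complex $M$ is \emph{free} if $A\ot M_0\to M$ is a quasi-isomorphism.

For $j\in\mathbb Z$ let $K_j$ be the part of the Koszul complex which has $A\sh{-l}\ot R_{j+l}$ in cohomological degree $-l$, for $l\ge0$. If $0\le j\le n$ it resolves a module $\Omega_j$. We have $\Omega_0=k$, $\Omega_n=A\ot R_n$ and exact sequences
\begin{equation}\label{eq:syz}
0\to\Omega_{j+1}\sh{-1}\to A\ot R_j\to\Omega_j\to0\qquad(0\le j<n).
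\end{equation}
The functor $K_j\ot-$ on complexes has the right adjoint
\[
E_j(M)=\Tot\big({}^*R_j\ot M_0\to{}^*R_{j+1}\ot M_1\to\cdots\to{}^*R_n\ot M_{n-j}\big),
\]
with the first column in degree $0$. Both functors preserve quasi-isomorphisms, so they are adjoint on derived categories. We say that $M$ has \emph{level} $i$ if $E_j(M)$ is acyclic for all $j<i$.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item $E_j(M\ot X)=E_j(M)\ot X$ and $E_{j-1}(M\sh{-1}[1])=E_j(M)$.
\item $M$ has level $n$ if and only if it is free.
\item For $0\le i\le n$ the module $\Omega_i$ has level $i$, and the unit $X\to E_i(K_i\ot X)$ is an isomorphism.
\item If $M\in D^{\ge0}$ then $E_j(M)\in D^{\ge0}$. If in addition $M_0\in D^{\ge1}$, then $E_j(M)\in D^{\ge1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (4) follow from the formula for $E_j$. The complex $E_j(A)$ is a graded piece of the dual Koszul complex, so it is acyclic for $j\ne n$, while $E_n(A)=R_n^{-1}$. Hence free complexes have level $n$. Conversely, if $M$ has level $n$ then all $E_j$ kill the cone $M'$ of $A\ot M_0\to M$. Considering $E_{n-m}(M')$ shows by induction on $m$ that $M'_m$ is acyclic. This proves (2).

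By (1) and \eqref{eq:syz} we have $E_j(\Omega_i)\cong E_{j+n-i}(A\ot R_n)$ for $j\le i$. This is $0$ for $j<i$ and $k$ for $j=i$. The unit $k\to E_i(K_i)$ corresponds to the identity of $\Omega_i$, so it is non-zero, and (3) follows.
\end{proof}

\section{The Borel coalgebra}

\subsection{The quotient map}
Let $C$ be the module defined by \eqref{eq:C}.

\begin{lemma}
The formulas $\Delta(he_g)=h_{(1)}e_g\ot h_{(2)}e_g$ and $\epsilon(he_g)=\epsilon(h)$ make $C$ into a coalgebra, and $h\mapsto he_1$ is a surjective coalgebra map $\cO\to C$.
\end{lemma}
\begin{proof}
Only the terms with $i\le l\le j$ survive in $\sum_lm_{il}e_g\ot m_{lj}e_g$. Hence $\Delta$ respects \eqref{eq:C}, and so does $\epsilon$. The grouplike element of $\cO$ attached to $R_n$ is
\[
\det=\sum_\sigma\operatorname{sgn}(\sigma)\,m_{\sigma(n)n}\cdots m_{\sigma(1)1},
\]
and \eqref{eq:C} gives $\det\cdot\, e_g=e_{\delta g}$. Therefore $\{g\mid e_g\in\cO e_1\}$ is stable under left multiplication by $t_1,\dots,t_n,\delta^{-1}$. These elements generate $F$ as a monoid.
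\end{proof}

Restriction along this map has the right adjoint $\ind$. Explicitly,
\[
\ind(k_g)=\{h\in\cO\mid h_{(1)}\ot h_{(2)}e_1=h\ot e_g\}.
\]

\subsection{Comparison with the Hopf quotient}\label{sec:hopf}
Entries in the same column of $(m_{ij})$ commute, and $[m_{ij},m_{pq}]=[m_{pj},m_{iq}]$. In $\Onc(B)$ it follows that $m_{nn}$ is central and that the $m_{ii}$ commute. Their product is $\det$, so they are invertible. Thus $\cO\to\Onc(B)$ factors through $C$, with $e_g$ going to the abelianization of $g$. For $n=2$ the notation of \cite{RV1} is $(a,b,c,d)=(m_{22},m_{21},m_{12},m_{11})$.

\begin{proof}[Proof of Proposition \ref{prop:hopf}]
Let $n=2$. Then $\Onc(B)=k\langle c,d^{\pm1}\rangle[a^{\pm1}]$ and $\Delta(c)=c\ot a+d\ot c$. Let $t=a^pd^q$ with $q\ge p$ and put $s=a^{p-1}d^{q+1}$. The elements $c_j=d^jcd^{-j}a^{-1}t$, $j\in\mathbb Z$, satisfy $\Delta(c_j)=c_j\ot t+s\ot c_j$ and are linearly independent modulo $k(s-t)$. So $\Ext^1_B(k_s,k_t)$ is infinite dimensional. The representation $M=R_2^{p-1}\ot V^{\ot(q-p+2)}$ has $k_s$ as a quotient over $\Onc(B)$. Since the kernel is finite dimensional, $\Ext^1_B(M,k_t)$ is infinite dimensional too. In the exact sequence
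\[
\Ext^1_\cO(M,\Ind_Bk_t)\to\Ext^1_B(M,k_t)\to\Hom_\cO(M,R^1\Ind_Bk_t)
\]
the first term vanishes by \eqref{eq:RV}, as $M$ is tilting. This proves the first claim.

Let $n\ge3$ and suppose that \eqref{eq:RV} holds for all $t$. By reciprocity, a standard comodule then maps onto $k_t$ for only one $t$. Dually, all one-dimensional $\Onc(B)$-subcomodules of a given $\nabla(\lambda)$ have the same weight. Put $\ell=kx_n$ and $U=(kx_{n-2}+kx_{n-1}+\ell)/\ell$. The span of $x_{n-2}\wedge x_n$ and $x_{n-1}\wedge x_n$ is an $\Onc(B)$-subcomodule of $R_2$ isomorphic to $U\ot\ell$. Its tensor square involves only three variables, so it embeds in $\nabla(r_2r_2)=(R_2\ot R_2)/R_4$. As $m_{nn}$ is central, this tensor square is isomorphic to $U\ot U\ot\ell^{\ot2}$. But $x_{n-1}\ot x_{n-1}$ and $x_{n-2}\wedge x_{n-1}$ span subcomodules of $U\ot U$ with different weights, a contradiction.
\end{proof}

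\section{Flags of modules}

\subsection{Definition}
The model for what follows is the chain of modules $A^{(i)}=A/(x_{i+1},\dots,x_n)$, with the exact sequences
\begin{equation}\label{eq:model}
0\to A^{(i)}\sh{-1}\xrightarrow{x_i}A^{(i)}\to A^{(i-1)}\to0 .
\end{equation}
Let $\cG$ be the Grothendieck category of families $N=(N_i(g))_{0\le i\le n,\,g\in F}$ of objects of $\cA$, equipped with morphisms
\begin{equation}\label{eq:three}
N_i(t_ig)\sh{-1}\xrightarrow{\ \tau\ }N_i(g)\xrightarrow{\ p\ }N_{i-1}(g)\qquad(1\le i\le n)
\end{equation}
such that $p\tau=0$. We write $N(g)$ for the comodule $N_0(g)_0$.

\begin{definition}
An object $N$ of $D^+(\cG)$ is a \emph{flag} if, for all $g$ and $i$,
\begin{enumerate}
\item[(F1)] the total complex of \eqref{eq:three} is acyclic;
\item[(F2)] $N_0(g)_m$ is acyclic for $m>0$;
\item[(F3)] $N_n(g)$ is free.
\end{enumerate}
\end{definition}

Flags form a full triangulated subcategory of $D^+(\cG)$, stable under $-\ot X$.

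\begin{lemma}\label{lem:flag}
Let $N$ be a flag.
\begin{enumerate}
\item $N_i(g)_0\cong N(g)$, and each $N_i(g)_m$ is an iterated extension of complexes $N(w)$, $w\in F$.
\item $N_1(t_1^mg)\cong N_1(g)_{\ge m}\sh m$ for $m\ge0$.
\item $N_i(g)$ has level $i$.
\item $N(\delta g)\cong R_n\ot N(g)$, naturally in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from (F1) and (F2), by induction on $i+m$ and on $m$. Part (3) follows from (F1), (F3) and Lemma \ref{lem:E}(1,2) by descending induction on $i$. Applying $E_{i-1}$ to \eqref{eq:three} now gives $E_{i-1}(N_{i-1}(g))\cong E_i(N_i(t_ig))$. Hence
\[
N(g)\cong E_0(N_0(g))\cong E_n(N_n(\delta g))\cong R_n^{-1}\ot N(\delta g).\qedhere
\]
\end{proof}

\subsection{The free flag}\label{sec:free}
The \emph{parent} $g'$ of $g\ne1$ is obtained by deleting the leftmost letter from the reduced word of $g$ in the $t_i$. We then call $g$ a \emph{child} of $g'$. We construct chains $P_n(g)\to\dots\to P_0(g)$ by induction on the length of $g$. First we specify two indices $i\ge i'$ and the terms with these indices.
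\begin{enumerate}
\item[$(0)$] If $g=1$, put $i=i'=n$ and $P_n(1)=A$.
\item[$(+)$] If $g=t_ig'$, put $i'=i$ and let $P_i(g)\sh{-1}$ be the fibre of $P_i(g')\to P_{i-1}(g')$.
\item[$(-)$] If $g=t_i^{-1}g'$, put $i'=i-1$ and $P_{i-1}(g)=K_{i-1}\ot E_i(P_i(g'))$. Let $P_i(g)$ be the fibre of the counit
\[
P_{i-1}(g)=K_{i-1}\ot E_{i-1}\big(P_i(g')\sh{-1}[1]\big)\to P_i(g')\sh{-1}[1].
\]
\end{enumerate}
In each case the chain is completed, with the evident maps, by
\begin{equation}\label{eq:complete}
P_j(g)=\begin{cases}A\ot P_i(g)_0&\text{if }j>i,\\ P_{i'}(g)&\text{if }0<j<i',\\ k\ot P_{i'}(g)_0&\text{if }0=j<i'.\end{cases}
\end{equation}
All maps in a chain are quasi-isomorphisms in internal degree $0$, so $(+)$ makes sense. The complex in Theorem \ref{th:B} is $P(g)=P_0(g)_0$.

To obtain an actual complex in $\cG$, we make the maps in each chain surjective as soon as the chain is built. For $j=1,\dots,n$ in turn, add to $P_j(g)$ the fibre of the identity of the enlarged $P_{j-1}(g)$. The old chain is a quasi-isomorphic subchain of the new one. In $(+)$ we can then take as fibre the kernel, with its acyclic part of internal degree $0$ removed. The map $\tau$ is the inclusion, extended by zero on the summand added later. In $(-)$ we take the shifted cone, and $\tau$ is the inclusion of $P_i(g')\sh{-1}$ into it. In both cases $p\tau=0$. Each $P_j(g)$ is bounded and has finite dimensional graded pieces.

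\begin{lemma}\label{lem:P}
$P$ is a flag, and it lies in $D^{\ge0}(\cG)$.
\end{lemma}
\begin{proof}
The second claim follows by induction from Lemma \ref{lem:E}(4). Conditions (F1) and (F2) hold by construction. For (F3) we show by induction that $P_j(g)$ has level $j$. In view of \eqref{eq:complete} and Lemma \ref{lem:E}(2,3), it suffices to treat $j=i$. In case $(+)$ the complex $P_i(g)\sh{-1}$ has level $i-1$, so $P_i(g)$ has level $i$. In case $(-)$ the source and target of the counit have level $i-1$, and $E_{i-1}$ turns the counit into an isomorphism by Lemma \ref{lem:E}(3). So its fibre has level $i$.
\end{proof}

For $w\in F$ define a flag $P^w$ by $P^w_i(g)=P_i(gw^{-1})$.

\begin{proposition}\label{prop:free}
For every flag $N$ and representation $X$, evaluation at $w$ is an isomorphism $\Hom(P^w\ot X,N)\to\Hom(X,N(w))$.
\end{proposition}
\begin{proof}
By translating and replacing $N$ with $N\ot X^*$, we may assume $w=1$ and $X=k$. Up to shifts of the grading, $\cG$ is the category of representations in $\cA$ of a quiver with vertices $(j,g)$, arrows $p,\tau$ and relations $p\tau$. Evaluation at $(j,g)$ has an exact left adjoint $L_{j,g}$. The relations are quadratic monomials without overlaps. So the standard resolution (see \cite{Bardzell}) has length two and takes the form
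\begin{multline*}
0\to\bigoplus L_{j-1,g}\big(P_j(t_jg)\sh{-1}\big)\to\bigoplus\Big(L_{j,g}\big(P_j(t_jg)\sh{-1}\big)\oplus L_{j-1,g}\big(P_j(g)\big)\Big)\\
\to\bigoplus L_{j,g}\big(P_j(g)\big)\to P\to0 .
\end{multline*}
Represent $N$ by a bounded below complex of injectives. Its components are complexes of injectives in $\cA$. Writing $[-,-]$ for Hom-complexes, $\RHom(P,N)$ is therefore the product total complex of the \emph{vertex terms}
\[
[P_j(g),N_j(g)],\qquad[P_j(g),N_{j-1}(g)]
\]
in columns $0,1$, and the terms
\[
[P_j(t_jg)\sh{-1},N_j(g)],\qquad[P_j(t_jg)\sh{-1},N_{j-1}(g)]
\]
in columns $1,2$, which we attach to the edge $\{g,t_jg\}$. The horizontal differentials are $f\mapsto(pf-fp,\tau f-f\tau)$ and $(f',f'')\mapsto f'\tau+pf''$.

Assign to $g$ its vertex terms and, if $g\ne1$, the terms of the edge $\{g,g'\}$. The differential maps the terms assigned to $g$ to terms assigned to $g$ or to its children. Hence word length defines a complete descending filtration. Its graded pieces are products of complexes $Q(g)$, where $Q(g)$ consists of the terms assigned to $g$. It suffices to show that $Q(g)$ is acyclic for $g\neq1$ and that $Q(1)\to[P_n(1),N_n(1)]$ is a quasi-isomorphism.

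Let $i,i'$ be the indices belonging to $g$. The vertex terms with source $P_j(g)$, $j>i$, form a subcomplex of $Q(g)$, filtered by the total complexes of
\[
[P_j(g),N_j(g)]\to[P_j(g),N_{j-1}(g)].
\]
These are acyclic by \eqref{eq:adj}, because $P_j(g)$ is free. The vertex terms with target $N_j(g)$, $j<i'$, form a subcomplex filtered by the total complexes of
\[
[P_j(g),N_j(g)]\to[P_{j+1}(g),N_j(g)].
\]
These are acyclic by \eqref{eq:complete}, together with (F2) and \eqref{eq:adj} when $j=0$. Divide $Q(g)$ by both subcomplexes. For $g=1$ only $[P_n(1),N_n(1)]$ remains, as required.

In case $(+)$ what remains is $[P_i(g)\sh{-1},-]$ applied to
\[
N_i(g)\sh{-1}\to N_i(g')\to N_{i-1}(g'),
\]
which is acyclic by (F1) for $N$.

In case $(-)$ five terms remain. The three with target $N_{i-1}(g)$ form a subcomplex, which is acyclic by (F1) for $P$. The quotient is
\[
[P_i(g),N_i(g)]\to[P_i(g')\sh{-1},N_i(g)].
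\]
It computes
\[
\RHom(P_{i-1}(g),N_i(g))=\RHom\big(E_i(P_i(g')),E_{i-1}(N_i(g))\big),
\]
which vanishes because $N_i(g)$ has level $i$.
\end{proof}

\section{The cohomology of the free flag}

\subsection{Dominant weights}
For $0\le a<n$ put
\[
u_a=r_a\delta^{-1}=t_{a+1}^{-1}\cdots t_n^{-1},
\]
where $r_0=1$. Write $\lambda\in\Lambda$ as a reduced word in $r_1,\dots,r_{n-1},\delta^{\pm1}$, and group each $\delta^{-1}$ with the letter $r_a$ directly to its left, if there is one. This expresses $\lambda$ as a product of \emph{blocks} $r_1,\dots,r_n,u_0,\dots,u_{n-1}$ in which the pairs $r_au_0$ and $u_ar_n$ do not occur. No other pair of blocks allows a cancellation. So the reduced word of $\lambda$ in the $t_i$ is the concatenation of its blocks.

\begin{lemma}\label{lem:u}
Let $g=u_aw$, where $w\in F$ and no $t_i$ cancels in the product. Put $X=R_n^{-1}\ot P(w)$. Then $P_a(g)\cong\Omega_a\ot X$, and $P_j(g)$ is free for $j>a$.
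\end{lemma}
\begin{proof}
We have $E_n(P_n(w))\cong X$. The first claim follows from $(-)$ and Lemma \ref{lem:E}(3) by descending induction on $a$. For the second it suffices to treat $j=a+1$, and by (F3) we may assume $a+1<n$. The connecting map $\Omega_a\to\Omega_{a+1}\sh{-1}[1]$ of \eqref{eq:syz} becomes an isomorphism under $E_a$. So it agrees with the counit up to a non-zero scalar, and $P_{a+1}(g)\cong A\ot R_a\ot X$.
\end{proof}

Call $M\in\cA$ \emph{Koszul} if $\Tor_l^A(k,M)$ lies in internal degree $l$ for all $l$. On Koszul modules
\[
\Omega M=\ker(A\ot M_0\to M)\sh1
\]
is an exact functor with Koszul values. We have $\Omega^a(\Omega_b\ot X)=\Omega_{a+b}\ot X$, read as $0$ if $a+b>n$. If $M$ is Koszul then so is $M_{\ge1}\sh1$. Indeed, $\Tor_l(k,M_{\ge1})$ lies in degrees $l,l+1$ by the long exact sequence, and it vanishes in degrees $\le l$. Applying $\Omega^{a-1}$ to $0\to\Omega M\to\Omega_1\ot M_0\to M_{\ge1}\sh1\to0$ gives a natural exact sequence of Koszul modules
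\begin{equation}\label{eq:koszul}
0\to\Omega^aM\to\Omega_a\ot M_0\to\Omega^{a-1}(M_{\ge1}\sh1)\to0 .
\end{equation}
In degree $0$ the first map is an inclusion of subspaces of $V^{\ot a}\ot M_0$.

\begin{proposition}\label{prop:dom}
For $\lambda\in\Lambda$ one has $P(\lambda)\cong\nabla(\lambda)$, placed in degree $0$.
\end{proposition}
\begin{proof}
We use induction on the number of blocks, and prove the following at the same time.
\begin{enumerate}
\item[(a)] If the reduced word of $\lambda$ in $r_1,\dots,r_n$ is $r_b\nu$ with $b<n$, then $P_1(\lambda)$ is a Koszul module. It is the quotient of $\Omega_b\ot\nabla(\nu)$ by a Koszul submodule, and in degree $0$ the quotient map is the canonical map $R_b\ot\nabla(\nu)\to\nabla(\lambda)$.
\item[(b)] Otherwise $P_1(\lambda)\cong A\ot\nabla(\lambda)$.
\end{enumerate}
This is clear for $\lambda=1$. Suppose $\lambda=u_a\mu$ with first block $u_a$. Then $\nabla(\lambda)=R_a\ot R_n^{-1}\ot\nabla(\mu)$ by Theorem \ref{th:RV}. Lemma \ref{lem:u} and \eqref{eq:complete} give (a) if $a>0$, and (b) if $a=0$.

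Suppose $\lambda=r_a\mu$ with first block $r_a$, and put $M=P_1(\mu)$. Applying $(+)$ and \eqref{eq:complete} $a$ times gives
\[
P_1(\lambda)\cong P_a(\lambda)\cong\Omega^{a-1}(M_{\ge1}\sh1).
\]
By \eqref{eq:koszul}, $P(\lambda)$ is the quotient of $R_a\ot\nabla(\mu)$ by $(\Omega^aM)_0$. If $\mu$ falls under (b), this subspace is zero. If $\mu=r_b\nu$ falls under (a), then $\Omega_{a+b}\ot\nabla(\nu)\to\Omega^aM$ is surjective, so the subspace is the image of $R_{a+b}\ot\nabla(\nu)$. In both cases the quotient is $\nabla(\lambda)$, by Theorem \ref{th:RV}. For $a<n$ the sequence \eqref{eq:koszul} gives (a). For $a=n$ we have $\Omega^nM=0$, and it gives (b).
\end{proof}

\subsection{Other weights}

\begin{proposition}\label{prop:nondom}
If $g\notin\Lambda$ then $H^0(P(g))=0$.
\end{proposition}
\begin{proof}
Consider the following property of $g\in F$:
\begin{enumerate}
\item[$(*)$] $P_j(g)\in D^{\ge1}$ for $j=0$, and for every $j$ such that $g$ does not begin with $t_j^{-1}$.
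\end{enumerate}
It passes from $g'$ to every child $g$. Indeed, if $g=t_ig'$ then $g'$ does not begin with $t_i^{-1}$. So $P_i(g)\sh{-1}$ is the fibre of a map from $D^{\ge1}$ to $D^{\ge0}$, and the whole chain at $g$ lies in $D^{\ge1}$. If $g=t_i^{-1}g'$ then $P_{i-1}(g)\in D^{\ge1}$ by Lemma \ref{lem:E}(4). Then $P_j(g)\in D^{\ge1}$ for all $j\ne i$, by \eqref{eq:complete}.

It is therefore enough to prove $(*)$ for a non-dominant child $g$ of some $\lambda\in\Lambda$. If the first block of $\lambda$ is $r_a$ or $u_a$ with $0<a<n$, we keep this $a$. In all other cases put $a=n$. By \eqref{eq:complete} and Lemma \ref{lem:u}, $P_j(\lambda)$ is free for $j>a$, and $P_j(\lambda)\to P_{j-1}(\lambda)$ is an isomorphism for $j\ne1,a+1$. The weights $t_1\lambda$ and $t_n^{-1}\lambda$ are dominant. If $a<n$ then $\lambda\in r_a\Lambda$, so $t_{a+1}\lambda$ and $t_a^{-1}\lambda$ are dominant as well.

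Thus if $g=t_i\lambda$ then $i\ne1,a+1$, and the chain at $g$ is zero. If $g=t_i^{-1}\lambda$ then $i\ne a,n$. In that case $P_i(\lambda)$ has level $i+1$, since it is free if $i>a$ and isomorphic to $P_a(\lambda)$ if $i<a$. Hence $P_{i-1}(g)=0$, and so $P_j(g)=0$ for all $j\ne i$.
\end{proof}

\section{Induced representations}

In this section we show that the $P^w$ generate an abelian category which is anti-equivalent to the representations of $C$, and we compare Ext groups.

\subsection{A flag whose endomorphisms are dual to $C$}
For a graded $A$-module $M$, make $\cO\ot M$ into an object of $\cA$ by coacting on the first factor and putting $a(h\ot m)=a_{(-1)}h\ot a_{(0)}m$. Define $J\in\cG$ by
\[
J_i(g)=\cO\ot A^{(i)},
\]
with the maps induced by \eqref{eq:model}. The action map $A\ot\cO\to\cO\ot A$ has the inverse $h\ot a\mapsto a_{(0)}\ot S^{-1}(a_{(-1)})h$. So $J$ is a flag, with $J(g)=\cO$.

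An endomorphism $f$ of $J$ induces colinear maps $f_w\colon J(w)\to J(w)$. Put $\psi_w=\epsilon f_wS^{-1}\in\cO^\vee$.

\begin{lemma}\label{lem:end}
The map $f\mapsto(\psi_w)_w$ identifies $\End(J)$ with the subspace $C^\vee$ of $(\bigoplus_w\cO e_w)^\vee$.
\end{lemma}
\begin{proof}
Since $J_n(w)$ is free on $\cO$, its endomorphisms correspond bijectively to forms $\psi_w\in\cO^\vee$. The endomorphism belonging to $\psi_w$ is
\[
h\ot a\mapsto h_{(1)}\,\psi_w\big(S(h_{(2)})a_{(-1)}\big)\ot a_{(0)},
\]
because this map is $A$-linear and equals $f_w$ in degree $0$. The module $J_i(w)$ is generated in degree $0$, and it is the quotient of $J_n(w)$ by the submodule generated by the $\cO\ot x_l$, $l>i$. So a family $(\psi_w)_w$ defines an endomorphism of $J$ if and only if, for all $h,i,w$,
\[
\sum_{j\le i}h_{(1)}\,\psi_w\big(S(h_{(2)})m_{ij}\big)\ot x_j=h_{(1)}\,\psi_{t_iw}\big(S(h_{(2)})\big)\ot x_i .
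\]
As $S$ is bijective, this means that $\psi_w(hm_{ij})=0$ for $i>j$ and $\psi_w(hm_{ii})=\psi_{t_iw}(h)$, for all $h$. These conditions say that $(\psi_w)_w$ vanishes on the submodule generated by the relations \eqref{eq:C}.
\end{proof}

Let $X$ be a representation. Since $\cO$ is an injective comodule, Proposition \ref{prop:free} gives
\begin{equation}\label{eq:fibre}
\Hom(P^w\ot X^*,J[i])=\Hom(k,X\ot\cO[i])\cong\begin{cases}X&\text{if }i=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $v\in X$ corresponds to the coinvariant $v_{(0)}\ot S^{-1}(v_{(-1)})$. Hence $f\in\End(J)$ acts on $X$ by
\begin{equation}\label{eq:action}
v\mapsto\psi_w(v_{(-1)})v_{(0)}.
\end{equation}

\subsection{An abelian category of flags}
Let $\cT$ be the triangulated category of flags generated by the $P^w$. Let $\cB\subset\cT$ consist of the iterated extensions of the $P^w$, and put $\omega=\Hom(-,J)$.

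\begin{lemma}\label{lem:heart}
The category $\cB$ is the heart of a bounded $t$-structure on $\cT$. Its simple objects are the $P^w$, and they are pairwise non-isomorphic. On $\cB$ the functor $\omega$ is exact and faithful, with finite dimensional values. An object $U\in\cT$ lies in $\cB$ if and only if $\Hom(U,J[i])=0$ for $i\ne0$.
\end{lemma}
\begin{proof}
We have $\Hom(P^g,P^w[i])=\Hom(k,P(gw^{-1})[i])$. This vanishes for $i<0$ by Lemma \ref{lem:P}. For $i=0$ it is $k$ if $g=w$ and $0$ otherwise, by Propositions \ref{prop:dom} and \ref{prop:nondom} and because $\nabla(\lambda)$ has socle $L(\lambda)$.

The first claim now follows by a standard argument (cf.\ \cite[\S1.3]{BBD}). For $b<a$, a morphism $P^g[a]\to P^w[b+1]$ is zero or invertible. So in an iterated extension, two adjacent factors of this kind can be interchanged or cancelled. Every object of $\cT$ thus has a filtration by objects $P^w[a]$ with weakly decreasing $a$, and this provides the truncation triangles.

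By \eqref{eq:fibre}, $\omega$ is exact on $\cB$ and $\dim\omega(P^w)=1$. So $\omega$ is faithful and the $P^w$ are simple. Finally, for $U\in\cT$ the space $\Hom(U,J[i])$ is the value of $\omega$ on the $(-i)$-th cohomology object of $U$ in $\cB$.
\end{proof}

\begin{lemma}\label{lem:tensor}
For every representation $X$ and $w\in F$ one has $P^w\ot X^*\in\cB$.
\end{lemma}
\begin{proof}
By \eqref{eq:fibre} and Lemma \ref{lem:heart}, it is enough to prove that $\cT\ot X^*\subset\cT$. The bounded complexes of representations $X$ with this property are closed under shifts, cones and tensor products. We show that they include $R_n^{\pm1}$ and all $A_m$. They then include the $R_a$, by the exact sequences $0\to R_a\to A_1\ot R_{a-1}\to\dots\to A_a\to0$. Hence they include the $M(\lambda)$, and so all representations.

Lemma \ref{lem:flag}(4), Proposition \ref{prop:free} and Yoneda's lemma give $P^w\ot R_n^{-1}\cong P^{\delta w}$. This settles $R_n^{\pm1}$.

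Let $\cK\subset D^+(\cG)$ consist of the objects without non-zero morphisms to flags. The flags embed fully faithfully in the Verdier quotient $D^+(\cG)/\cK$. The object $L(i,w,m)=L_{i,w}(A\sh{-m})$ corepresents $N\mapsto\Hom(k,N_i(w)_m)$. Testing against flags gives the following in the quotient.
\begin{itemize}
\item $L(i,w,0)\cong P^w$, by Proposition \ref{prop:free}.
\item $L(0,w,m)=0$ for $m>0$, by (F2).
\item For $i,m\ge1$ the maps $L(i-1,w,m)\to L(i,w,m)\to L(i,t_iw,m-1)$ corresponding to \eqref{eq:three} are part of a distinguished triangle, by (F1).
\item The map $L(n,w,m)\to P^w\ot A_m^*$ given by the coevaluation $k\to A_m\ot A_m^*$ is an isomorphism, by (F3) and Proposition \ref{prop:free}.
\end{itemize}
By induction on $i+m$, every $L(i,w,m)$ lies in the essential image of $\cT$. So does $P^w\ot A_m^*$, and being a flag it lies in $\cT$.
\end{proof}

By Tannaka--Krein reconstruction (see \cite[\S2.2]{RV3}), $\omega$ is an anti-equivalence from $\cB$ to the category of representations of a coalgebra $C'$ with $C'^\vee=\End(\omega)$. Lemma \ref{lem:heart} shows that $C'$ is pointed, with grouplike elements indexed by $F$. The spaces $\Ext^1_\cB(P^g,P^w)=\Hom(k,P(gw^{-1})[1])$ have at most countable dimension, since $\cO$ does. Hence $C'$, which embeds in the path coalgebra of its Ext quiver, has countable dimension.

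Write $C'$ as the union of finite dimensional subcoalgebras $C'_1\subset C'_2\subset\cdots$. Let $U_1\to U_2\to\cdots$ be the objects of $\cB$ corresponding to the $(C'_m)^\vee$. The counit gives compatible maps $U_m\to J$. By Lemma \ref{lem:colim}, for $U\in\cB$ we have
\begin{equation}\label{eq:tower}
\varinjlim\Hom(U,U_m)\xrightarrow{\ \cong\ }\Hom(U,J),\qquad\varinjlim\Hom(U,U_m[1])=0 .
\end{equation}

\begin{lemma}\label{lem:hocolim}
The flag $J$ is the homotopy colimit of the $U_m$. Consequently $\End(J)=\End(\omega)$, and $\varinjlim\Hom(U,U_m[i])=0$ for all $U\in\cB$ and $i>0$.
\end{lemma}
\begin{proof}
The homotopy colimit $U_\infty$ is a flag in $D^{\ge0}(\cG)$. The functors $\Hom(k,-[i])$ commute with direct sums of complexes of comodules in $D^{\ge0}$, as one sees from the cobar complex. So Proposition \ref{prop:free} gives
\[
\Hom(U,U_\infty[i])=\varinjlim\Hom(U,U_m[i])
\]
for $U=P^w$, and hence for all $U\in\cB$.

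Lift the maps $U_m\to J$ to $U_\infty$ and form a triangle $Z\to U_\infty\to J$. By \eqref{eq:tower} we have $\Hom(U,Z[i])=0$ for $U\in\cB$ and $i\le1$. Lemma \ref{lem:tensor} allows us to take $U=P^w\ot X$ for any representation $X$, so $\Hom(X,Z(w)[i])=0$ for $i\le1$. By Lemmas \ref{lem:colim} and \ref{lem:flag}(1) we get $Z\in D^{\ge2}(\cG)$.

It follows that $H^0(U_\infty)\cong J$ in $\cG$. The canonical map $H^0(U_\infty)\to U_\infty$ therefore splits the triangle, and $Z$ is a direct summand of $U_\infty$. On the other hand, the Milnor sequence
\[
0\to{\varprojlim}^1\Hom(U_m,Z[-1])\to\Hom(U_\infty,Z)\to\varprojlim\Hom(U_m,Z)\to0
\]
shows that $\Hom(U_\infty,Z)=0$. Hence $Z=0$.

The Milnor sequence with target $J$ now gives $\End(J)=\varprojlim\omega(U_m)$, which is $\End(\omega)$ by \eqref{eq:tower} and Yoneda's lemma. The last claim holds because $\Hom(U,J[i])=0$ for $i>0$.
\end{proof}

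\subsection{The main theorem}

\begin{theorem}\label{th:main}
The coalgebra $C$ is pointed, and its grouplike elements are the pairwise distinct $e_g$, $g\in F$. For all $g$ and $i$ one has $R^i\ind(k_g)\cong H^i(P(g))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:tensor} and \eqref{eq:fibre}, $X\mapsto\omega(P^w\ot X^*)$ is a functor from representations of $\cO$ to representations of $C'$ which preserves underlying vector spaces. It is therefore given by a coalgebra map $\gamma_w\colon\cO\to C'$. By \eqref{eq:action} and Lemma \ref{lem:hocolim}, the transpose of
\[
\bigoplus_w\cO e_w\to C',\qquad he_w\mapsto\gamma_w(h),
\]
is the map of Lemma \ref{lem:end}, which is injective with image $C^\vee$. So we obtain an isomorphism of coalgebras $C\cong C'$. Under it $\omega(P^g)=k_g$, and $\omega(P\ot X^*)$ is the restriction of $X$ to $C$. This proves the first statement.

Fix $g$. The two $\delta$-functors
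\[
U\mapsto\Hom(P^g,U[i]),\qquad U\mapsto\Ext^i_C(\omega(U),k_g)
\]
on $\cB$ agree for $i=0$. Every $U\in\cB$ embeds in a finite sum of copies of some $U_m$. A class of positive degree is killed by this embedding once $m$ is large enough, by Lemma \ref{lem:hocolim} for the first functor and by Lemma \ref{lem:colim} for the second. So both $\delta$-functors are universal \cite{Buchsbaum}, and hence isomorphic. Taking $U=P\ot X^*$ we find, naturally in the representation $X$,
\begin{align*}
\Hom(X,R\ind(k_g)[i])&=\Ext^i_C(X,k_g)\cong\Hom(P^g,P\ot X^*[i])\\
&=\Hom(k,P(g)\ot X^*[i])=\Hom(X,P(g)[i]).
\end{align*}
Now apply Lemma \ref{lem:colim}.
\end{proof}

Together with Propositions \ref{prop:dom} and \ref{prop:nondom}, this proves Theorem \ref{th:A} and Theorem \ref{th:B}(1).

\section{Explicit formulas}\label{sec:explicit}

The powers of $t_1$ behave like the line bundles on $\mathbb P^{n-1}$. With the convention $A_s=0$ for $s<0$, put
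\[
\Gamma_y=\begin{cases}A_y&\text{if }y\ge0,\\ {}^*A_{-y-n}\ot R_n^{-1}[1-n]&\text{if }y<0.\end{cases}
\]

\begin{lemma}\label{lem:line}
If $P_1(g)$ is free, then $P(t_1^yg)\cong\Gamma_y\ot P(g)$ for all $y\in\mathbb Z$.
\end{lemma}
\begin{proof}
For $y\ge0$ this follows from Lemma \ref{lem:flag}(2). Let $y=-l<0$ and $M=P_1(t_1^yg)$. Then $M_{\ge l}\cong A\sh{-l}\ot P(g)$. Since $M$ has level $1$ and $K_{-s}\cong k\sh{-s}[s]$ for $s\ge0$, we have $\Hom(k\sh{-s}\ot Z,M)=0$ for every complex of comodules $Z$. The module $A/A_{\ge l}$ is filtered by the $k\sh{-s}\ot A_s$ with $0\le s<l$. Using \eqref{eq:adj} we obtain
\begin{align*}
\Hom(Z,M_0)&=\Hom(A\ot Z,M)=\Hom(A_{\ge l}\ot Z,M)\\
&=\Hom(A_{\ge l}\ot Z,M_{\ge l})=\Hom\big((A/A_{\ge l})\ot Z,M_{\ge l}[1]\big).
\end{align*}
The complex $E_0(A\sh{s-l})=E_{l-s}(A)[s-l]$ is acyclic unless $s=l-n$, when it is $R_n^{-1}[-n]$. So only the factor with $s=l-n$ contributes, and the last group is
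\[
\Hom\big(A_{l-n}\ot Z,R_n^{-1}\ot P(g)[1-n]\big)=\Hom(Z,\Gamma_y\ot P(g)).
\]
These identifications are natural in $Z$, and Yoneda's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(2)]
Let $n=2$. Substituting $d=t_1$ and $\delta=t_2t_1$ in a reduced word in $d,\delta$ cancels no letter $t_2^{\pm1}$. Suppose the reduced word of $w$ in $d,\delta$ is empty or begins with $\delta^{\pm1}$. Then its reduced word in $t_1,t_2$ is empty or begins with $t_2$ or $u_0$. So $P_1(w)$ is free, by \eqref{eq:complete} and (F3), or by Lemma \ref{lem:u}. Lemmas \ref{lem:line} and \ref{lem:flag}(4) now give, by induction on $m$,
\[
P(g)\cong R^{z_0}\ot\Gamma_{y_1}\ot R^{z_1}\ot\dots\ot\Gamma_{y_m}\ot R^{z_m}.
\]
It remains to note that $\Gamma_y=W_y$ for $y\ge0$, that $\Gamma_{-1}=0$, and that $\Gamma_y=W_y[-1]$ for $y\le-2$.
\end{proof}

\begin{example}
For $n=2$ and $g=(\delta d^{-2})^m$ we get $R^m\ind(k_g)=k$. Thus cohomology occurs in every degree, although each weight contributes at most one.
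\end{example}

\begin{proof}[Proof of Theorem \ref{th:B}(3)]
Put $M=P_1(t_1^{-n})$. Then $M_0\cong R_n^{-1}[1-n]$ by Lemma \ref{lem:line}, and $M_n\cong P(1)=k$. By $(+)$ and \eqref{eq:complete}, $P_1(t_2t_1^{-n})\sh{-1}$ is the fibre of $A\ot M_0\to M$. Taking internal degree $n$ and using Lemma \ref{lem:flag}(2), we obtain a triangle
\[
P(t_1^{n-1}t_2t_1^{-n})\to A_n\ot R_n^{-1}[1-n]\to k .
\]
For $n\ge3$ its long exact sequence gives $H^1=k$ and $H^{n-1}=A_n\ot R_n^{-1}$.
\end{proof}

\begin{remark}
Let $A'$ be a Koszul Artin--Schelter regular algebra with the Hilbert series of $A$, for instance a three-dimensional Sklyanin algebra when $n=3$. By \cite[\S1.2]{RV2} there is an equivalence between the representations of $\uaut(A')$ and those of $\cO$ which matches the $M(\lambda)$. It preserves their dimensions, and hence by unitriangularity the dimensions of the simple comodules. It therefore comes from an isomorphism of coalgebras. So $C$ is also a quotient coalgebra of $\uaut(A')$, and Theorems \ref{th:A} and \ref{th:B} carry over to $\uaut(A')$.
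\end{remark}

\end{document}
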